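\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\st}{\textup{($*$)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Rel}{\mathscr{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cconv}{\operatorname{\overline{conv}}}

\begin{document}

\title[Strictly convex dual renormings]{A topological characterisation of strictly convex dual renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every compact Hausdorff space $K$, the space $C(K)^*$ admits an equivalent strictly convex dual norm if and only if $K$ has property \st{} of Orihuela, Smith and Troyanski. The norm can be taken to be a lattice norm. It follows that the dual of an arbitrary Banach space admits an equivalent strictly convex dual norm if and only if its unit ball, or its unit sphere, has \st{} in the weak$^*$ topology. These equivalences were known for scattered compacta and Asplund spaces, and the general statements answer two questions of R.~J.~Smith. We also show that \st{} is preserved by continuous images of compact spaces, and that, unlike Gruenhage's property, it does not guarantee a pointwise uniformly rotund dual norm.
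\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real and topological spaces are Hausdorff. A norm is \emph{strictly convex} if $\|x\|=\|y\|=\|\frac12(x+y)\|$ implies $x=y$. A norm on $Z$ is \emph{pointwise uniformly rotund} (p-UR) if there is a separating subspace $F\subseteq Z^*$ such that $f(x_k-y_k)\to0$ for all $f\in F$ whenever $\|x_k\|=\|y_k\|=1$ and $\|x_k+y_k\|\to2$.

Following \cite{OST}, a topological space \emph{has} \st{} if there are families $\U_n$, $n\in\mathbb N$, of open sets such that for any distinct points $x,y$ there is $n$ for which
\[
\{x,y\}\cap\textstyle\bigcup\U_n\neq\varnothing
\quad\text{and no member of $\U_n$ contains both $x$ and $y$.}
\]
We call $(\U_n)$ a \st-sequence. The property passes to subspaces. It holds for all Gruenhage spaces, and for the one-point compactification of every locally compact space with a $G_\delta$-diagonal \cite{OST,S12}.

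\subsection*{Previous results}
Smith \cite{S09} proved that if $K$ is a Gruenhage compact space, then $C(K)^*$ admits an equivalent strictly convex dual lattice norm and an equivalent dual p-UR norm. Strictly convex dual norms had earlier been obtained for descriptive compacta by Raja \cite{Raja}. The best subsequent results known to us are the following; see also the survey \cite{S24}.

\begin{itemize}
\item Orihuela, Smith and Troyanski \cite{OST} proved that $X^*$ admits an equivalent strictly convex dual norm if and only if $(X^*,w^*)$ has \st{} \emph{with slices}, that is, has a \st-sequence consisting of half-spaces. For \emph{scattered} compact $K$, they proved that $C(K)^*$ admits such a norm if and only if $K$ has \st.
\item There are compact spaces with \st{} that are not Gruenhage. This was shown in \cite{OST} under CH and by Smith \cite{S12} in ZFC.
\item Ferrari, Orihuela and Raja \cite{FOR} proved that $X^*$ admits an equivalent strictly convex dual norm if and only if the unit sphere of \emph{some} equivalent dual norm has a $G_\delta$-diagonal in the weak$^*$ topology.
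\item For \emph{Asplund} spaces $X$, Smith \cite{S19} proved that $X^*$ admits an equivalent strictly convex dual norm if and only if $(S_{X^*},w^*)$ has \st.
\end{itemize}

At the end of \cite{S19}, Smith asks whether the hypotheses ``scattered'' and ``Asplund'' can be removed.

\subsection*{New results}
We remove both hypotheses.

\begin{mainthm}\label{A}
For a compact space $K$ the following are equivalent.
\begin{enumerate}
\item $K$ has \st.
\item For every $\varepsilon>0$ there is a strictly convex dual lattice norm $\tn{\cdot}$ on $C(K)^*$ with $\|\cdot\|\le\tn{\cdot}\le(1+\varepsilon)\|\cdot\|$.
\item $C(K)^*$ admits an equivalent strictly convex dual norm.
\item $(C(K)^*,w^*)$ has \st.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{Bthm}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X^*$ admits an equivalent strictly convex dual norm.
\item $(X^*,w^*)$ has \st.
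\item $(S_{X^*},w^*)$ has \st.
\item $(B_{X^*},w^*)$ has \st.
\item $X^*$ is the norm-closed linear span of a weak$^*$ compact set having \st.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{C}
\leavevmode
\begin{enumerate}
\item Every continuous image of a compact space with \st{} has \st.
\item A compact convex subset of a locally convex space admits a bounded, lower semicontinuous, strictly convex function if and only if it has \st.
\end{enumerate}
\end{mainthm}

The analogue of Theorem \ref{C}(1) for Gruenhage spaces is in \cite{S09}. The version of Theorem \ref{C}(2) with slices is in \cite{GOR}.

Theorem \ref{A} extends the first conclusion of Smith's theorem on Gruenhage compacta to the largest possible class. The second conclusion does not extend to that class.

\begin{mainthm}\label{D}
There is, in ZFC, a scattered compact space $K$ with \st{} such that $C(K)^*$ admits no equivalent dual p-UR norm.
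\end{mainthm}

\subsection*{Method}
From a \st-sequence on $K$ we generate countably many closed relations on the space $P(K)$ of Radon probability measures. They determine a convex function $\varphi$ on $P(K)$ and a compact semigroup of self-maps of $P(K)$. Call a pair of measures flat if $\varphi$ is affine on the segment joining them. In Section \ref{split} we use an idempotent of the semigroup to show that a flat pair of distinct measures is always the midpoint of two different flat pairs. In Section \ref{choquet} we show that such splitting is incompatible with a maximal decomposition in the sense of Choquet. Hence $\varphi$ is strictly convex.

Distances to countably many convex sets, and extreme points of their intersections, are used in related ways in \cite{OST,S19}. The use of idempotents and minimal sets is borrowed from the theory of distal flows \cite{Ellis}. The decomposition argument is in the spirit of Edgar's noncompact Choquet theorem \cite{Edgar}.

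\subsection*{Quoted results}
Besides basic convexity theory, including Milman's converse to the Krein--Milman theorem, we use the following facts.

\begin{itemize}
\item[(F1)] (\v Sne\u\i der; \cite[Theorem 2.13]{Gru}.) A compact space with a $G_\delta$-diagonal is metrisable.
\item[(F2)] (Ellis--Numakura; \cite{Ellis}.) A nonempty compact semigroup in which $p\mapsto pq$ is continuous for every $q$ contains an idempotent.
\item[(F3)] (\cite[\S6.6 and Theorems 7.4.3, 9.1.5]{Bog}.) A \emph{Souslin space} is a continuous image of a Polish space. Finite products and Borel subsets of Souslin spaces are Souslin, and finite Borel measures on Souslin spaces are Radon. If $T\to H$ is a continuous surjection of Souslin spaces, then every finite positive Borel measure on $H$ is the image of one on $T$.
\item[(F4)] (Transfer; \cite[\S2]{S09}, \cite[\S2]{S24}.) If an adjoint operator $Y^*\to X^*$ has norm-dense range and $Y^*$ admits an equivalent strictly convex dual norm, then so does $X^*$.
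\end{itemize}

We also use that integration against a positive Radon measure commutes with suprema of uniformly bounded, upward directed families of continuous functions.

\section{A convex function and a semigroup}\label{setup}

In Sections \ref{setup}--\ref{choquet}, $K$ is a nonempty compact space with a \st-sequence $(\U_n)$. We write $Q=P(K)$, with the weak$^*$ topology, and $\|\cdot\|$ denotes the variation norm. Define the open sets
\[
V_n=\bigcup\U_n\subseteq K,\qquad W_n=\bigcup_{U\in\U_n}U\times U\subseteq K^2 .
\]
Property \st{} says that
\begin{equation}\label{star}
\{(x,y)\in K^2:x\ne y\}\subseteq\bigcup_n\Big(\big((V_n\times K)\cup(K\times V_n)\big)\setminus W_n\Big).
\end{equation}
For $\mu,\nu\in Q$ let $\mu\otimes\nu$ be the Radon product measure on $K^2$, and put
\[
b_n(\mu,\nu)=(\mu\otimes\nu)(W_n)\in[0,1].
\]
The function $b_n$ is symmetric and affine in each variable. It is lower semicontinuous on $Q^2$, being the supremum of the continuous functions $(\mu,\nu)\mapsto\int f\,d(\mu\otimes\nu)$ over $f\in C(K^2)$ with $0\le f\le 1_{W_n}$.

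Property \st{} enters the proof only through the next lemma.

\begin{lem}\label{uses}
\leavevmode
\begin{enumerate}
\item Let $\mu,\nu\in Q$. If for each $n$ either $\mu(V_n)=\nu(V_n)=0$ or $b_n(\mu,\nu)=1$, then $\mu=\nu$.
\item Every $\mu\in Q$ is carried by a countable union of compact metrisable subsets of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each set in the union in \eqref{star} is $\mu\otimes\nu$-null. So $\mu\otimes\nu$ is carried by the diagonal, and its two marginals coincide.

(2) Given $\varepsilon>0$, choose compact sets $A_n\subseteq V_n$ with $\sum_n\mu(V_n\setminus A_n)<\varepsilon$. The compact set $L=\bigcap_n\big(A_n\cup(K\setminus V_n)\big)$ satisfies $\mu(L)>1-\varepsilon$, and $L\setminus V_n=L\setminus A_n$ is open in $L$. Hence the sets $(W_n\cap L^2)\cup(L\setminus V_n)^2$ are open in $L^2$. They contain the diagonal of $L$, and by \eqref{star} their intersection equals it. By (F1), $L$ is metrisable.
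\end{proof}

For a nonempty closed set $R\subseteq Q$, let $d_R(\mu)$ be the norm distance from $\mu\in Q$ to the weak$^*$ closed convex hull $\cconv R$. Then $d_R:Q\to[0,2]$ is convex and $1$-Lipschitz for the norm. It is also lower semicontinuous, since by weak$^*$ compactness
\[
\{d_R\le r\}=Q\cap(\cconv R+rB_{C(K)^*})\qquad(r\ge0).
\]

A \emph{coordinate map} is a map $Q^m\to Q^k$ of the form
\[
(a_1,\dots,a_m)\mapsto(a_{i_1},\dots,a_{i_k}),
\]
where indices may be repeated. Let $(\Rel_k)_{k\ge1}$ be the smallest system of families $\Rel_k$ of closed subsets of $Q^k$ with the following properties.

\begin{itemize}
\item[(R1)] Each $\Rel_k$ contains $Q^k$ and is closed under finite intersections. The system is closed under images and preimages by coordinate maps.
\item[(R2)] $\{(\mu,\nu,t\mu+(1-t)\nu):\mu,\nu\in Q\}\in\Rel_3$ for all rational $t\in[0,1]$.
\item[(R3)] $\{b_n\le r\}\in\Rel_2$ for all $n$ and all rational $r\geq0$.
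\item[(R4)] If $R\in\Rel_1$ is nonempty, then $\{d_R\le r\}\in\Rel_1$ for all rational $r\ge0$.
\end{itemize}

The system is generated from countably many sets by countably many finitary operations, so each $\Rel_k$ is countable. List the functions $d_R$, $\varnothing\ne R\in\Rel_1$, as $d_1,d_2,\dots$, and define
\[
\varphi=\sum_{j\ge1}2^{-j-2}d_j^{\,2}.
\]
Then $\varphi:Q\to[0,1]$ is convex, lower semicontinuous and $1$-Lipschitz for the norm. Our aim is to prove that it is strictly convex. Let
\[
G=\Big\{(\mu,\nu)\in Q^2:\ \varphi\big(\tfrac{\mu+\nu}2\big)=\tfrac12\big(\varphi(\mu)+\varphi(\nu)\big)\Big\}
\]
be the set of flat pairs. It is a symmetric Borel set. Since each $d_j$ is convex and nonnegative, and $t\mapsto t^2$ is strictly convex and strictly increasing on $[0,\infty)$,
\begin{equation}\label{flat}
(\mu,\nu)\in G\iff d_j(\mu)=d_j(\nu)=d_j\big(\tfrac{\mu+\nu}2\big)\ \text{ for all }j.
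\end{equation}

Let $E$ be the set of all maps $p:Q\to Q$, not necessarily continuous or measurable, such that
\[
(a_1,\dots,a_k)\in R\ \Longrightarrow\ (pa_1,\dots,pa_k)\in R\qquad(k\ge1,\ R\in\Rel_k).
\]
It is closed in the compact product space $Q^Q$, contains the identity, and is closed under composition. For fixed $q\in E$ the map $p\mapsto pq$ is continuous. So (F2) applies to every nonempty closed subsemigroup of $E$. By (R2)--(R4), every $p\in E$ preserves convex combinations with rational coefficients and satisfies
\begin{equation}\label{mono}
b_n(p\mu,p\nu)\le b_n(\mu,\nu),\qquad d_j(p\mu)\le d_j(\mu)
\end{equation}
for all $n,j$ and all $\mu,\nu\in Q$.

The next lemma is a compact version of the familiar Galois correspondence between relations and the maps preserving them.

\begin{lem}\label{orbit}
For every $\lambda\in Q$, the orbit $E\lambda=\{p\lambda:p\in E\}$ equals $\bigcap\{R\in\Rel_1:\lambda\in R\}$.
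\end{lem}

\begin{proof}
The orbit is clearly contained in the intersection. Let $\mu$ belong to the intersection. By compactness of $Q^Q$, it suffices to show the following: given finitely many tuples $a^i\in R_i\in\Rel_{k_i}$, there is a map $p:Q\to Q$ with $p\lambda=\mu$ which, applied coordinatewise, sends each $a^i$ into $R_i$.

List $\lambda$ and the coordinates of all the $a^i$, without repetition, as $c=(c_1,\dots,c_m)$ with $c_1=\lambda$. There are coordinate maps $\tau_i$ with $\tau_i(c)=a^i$. The set $R=\bigcap_i\tau_i^{-1}(R_i)$ belongs to $\Rel_m$ and contains $c$. Its projection to the first coordinate belongs to $\Rel_1$ and contains $\lambda$, so it contains $\mu$. Choose $c'\in R$ with $c_1'=\mu$. Any map $p$ with $pc_l=c'_l$ for all $l\le m$ is as required.
\end{proof}

Call a pair $(\mu,\nu)\in Q^2$ \emph{linked} if there are $p,q\in E$ with
\begin{equation}\label{link}
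p\mu=p\nu=\mu\quad\text{and}\quad q\mu=q\nu=\nu .
\end{equation}

\begin{lem}\label{linked}
Every linked pair belongs to $G$.
\end{lem}

\begin{proof}
Put $\lambda=\frac12(\mu+\nu)$. Then $p\lambda=\mu$ and $q\lambda=\nu$, so $d_j(\mu),d_j(\nu)\le d_j(\lambda)$ by \eqref{mono}. Convexity of $d_j$ forces equality in both, and \eqref{flat} applies.
\end{proof}

\section{Splitting flat pairs}\label{split}

\begin{prop}\label{splitting}
If $(\mu,\nu)\in G$ is not the midpoint of two distinct elements of $G$, then $\mu=\nu$.
\end{prop}

\begin{proof}
Put $\lambda=\frac12(\mu+\nu)$ and
\[
D=\{\rho\in Q: d_j(\rho)\le d_j(\lambda)\text{ for all }j\}.
\]
This set is compact and convex. It contains $\mu$ and $\nu$ by \eqref{flat}, and it is mapped into itself by every $p\in E$ by \eqref{mono}.

\smallskip
\emph{Step 1: $\mu$ and $\nu$ are extreme points of $D$.}
Suppose $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2\in D$, and put $\lambda_i=\frac12(\mu_i+\nu)\in D$. The convex function $d_j$ attains its maximum over $D$ at $\lambda=\frac12(\lambda_1+\lambda_2)$ and at $\mu$. It therefore attains that maximum at each $\lambda_i$ and each $\mu_i$ as well. By \eqref{flat}, both pairs $(\mu_i,\nu)$ belong to $G$. Their midpoint is $(\mu,\nu)$, so $\mu_1=\mu_2$. The same argument applies to $\nu$.

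\smallskip
\emph{Step 2: $(\mu,\nu)$ is linked.}
We first claim that $\mu\in\cconv(E\lambda)$. Otherwise there are a weak$^*$ continuous linear functional $\ell$ and $c\in\R$ with $\ell<c$ on $E\lambda$ and $\ell(\mu)>c$. By Lemma \ref{orbit}, compactness and (R1), we have $\ell<c$ on some $R\in\Rel_1$ containing $\lambda$. Then $d_R(\mu)>0=d_R(\lambda)$, contrary to \eqref{flat}.

The set $E\lambda$ is compact and $\cconv(E\lambda)\subseteq D$. By Step 1 and Milman's theorem, $\mu=p\lambda$ for some $p\in E$. Thus $\mu=\frac12(p\mu+p\nu)$ with $p\mu,p\nu\in D$, and Step 1 gives $p\mu=p\nu=\mu$. By symmetry there is also $q\in E$ as in \eqref{link}. We fix this $q$.

The set $\{p\in E:p\mu=p\nu=\mu\}$ is now a nonempty closed subsemigroup of $E$. By (F2) we can fix $u\in E$ with
\[
u^2=u,\qquad u\nu=\mu .
\]

\smallskip
\emph{Step 3: if $\nu(V_n)>0$, then $b_n(\nu,\nu)=1$.}
Since $\nu$ is Radon, some $U\in\U_n$ has $\nu(U)>0$. Let $\alpha_0=\nu|_U/\nu(U)$, so that $b_n(\alpha_0,\alpha_0)=1$. Choose a rational $t$ with $0<t\le\min\{\nu(U),\frac12\}$. Then
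\[
\nu=t\alpha_0+(1-t)\beta_0\quad\text{for some }\beta_0\in Q.
\]

The stabiliser $S=\{s\in E:s\nu=\nu\}$ is a closed subsemigroup of $E$ containing $qu$. The orbit $S\alpha_0$ is compact and $S$-invariant. By Zorn's lemma it contains a minimal nonempty compact $S$-invariant set $M$. For $\gamma\in M$ the set $S\gamma\subseteq M$ is compact and $S$-invariant, so $S\gamma=M$. Choose $s_0\in S$ with $\alpha:=s_0\alpha_0\in M$, and put $\beta=s_0\beta_0$. Then
\begin{equation}\label{decomp}
\nu=t\alpha+(1-t)\beta .
\end{equation}
The two decompositions of $\nu$ give
\begin{align*}
b_n(\nu,\nu)&=t^2b_n(\alpha_0,\alpha_0)+2t(1-t)b_n(\alpha_0,\beta_0)+(1-t)^2b_n(\beta_0,\beta_0)\\
&=t^2b_n(\alpha,\alpha)+2t(1-t)b_n(\alpha,\beta)+(1-t)^2b_n(\beta,\beta).
\end{align*}
By \eqref{mono}, each term in the second line is at most the term above it. So corresponding terms are equal, and in particular
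\begin{equation}\label{one}
b_n(\alpha,\alpha)=1 .
\end{equation}

Since $qu\alpha\in M$, there is $s\in S$ with $squ\alpha=\alpha$. Put $v=squ$. Then $v\nu=\nu$ and $v\alpha=\alpha$, so $v\beta=\beta$ by \eqref{decomp}. Moreover $vu=v$, because $u^2=u$. Define
\[
\gamma_1=2t\alpha+(1-2t)\beta,\qquad\gamma_2=\beta .
\]
Both measures belong to $Q$ and are fixed by $v$, and their midpoint is $\nu$. The map $u$ sends both $u\gamma_i$ and $\gamma_i$ to $u\gamma_i$, while $v$ sends both to $\gamma_i$. Thus the pairs $(u\gamma_i,\gamma_i)$, $i=1,2$, are linked, and they belong to $G$ by Lemma \ref{linked}. Their midpoint is $(u\nu,\nu)=(\mu,\nu)$, so by hypothesis they coincide. Hence $\gamma_1=\gamma_2$, which means that $\alpha=\beta=\nu$. Now \eqref{one} gives $b_n(\nu,\nu)=1$.

\smallskip
\emph{Step 4: conclusion.}
If $\nu(V_n)>0$, then by \eqref{mono} and Step 3,
\[
b_n(\mu,\nu)\ge b_n(q\mu,q\nu)=b_n(\nu,\nu)=1 .
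\]
The hypothesis of the proposition is symmetric in $\mu$ and $\nu$, so $\mu(V_n)>0$ also implies $b_n(\mu,\nu)=1$. Lemma \ref{uses}(1) gives $\mu=\nu$.
\end{proof}

\section{Strict convexity on \texorpdfstring{$P(K)$}{P(K)}}\label{choquet}

\begin{prop}\label{strict}
The function $\varphi$ is strictly convex on $Q$.
\end{prop}

\begin{proof}
Let $\Delta$ be the diagonal of $Q^2$. As $\varphi$ is convex, it suffices to prove that $G\subseteq\Delta$. Fix $a_0=(\mu_0,\nu_0)\in G$. Let $\Sigma$ be the set of Radon probability measures $\sigma$ on the compact convex set $Q^2$ that have barycentre $a_0$ and satisfy $\sigma(G)=1$. It contains $\delta_{a_0}$. Give $\Sigma$ the Choquet order: $\sigma\preceq\sigma'$ if $\int f\,d\sigma\le\int f\,d\sigma'$ for all continuous convex $f:Q^2\to\R$.

\smallskip
\emph{Step 1: $\Sigma$ has a maximal element.}
Regard a nonempty chain $(\sigma_i)$ in $\Sigma$ as an increasing net, and let $\sigma\in P(Q^2)$ be a weak$^*$ cluster point of it. Then $\sigma$ has barycentre $a_0$, and
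\begin{equation}\label{sup}
\int f\,d\sigma=\sup_i\int f\,d\sigma_i
\end{equation}
for every continuous convex $f$. A bounded lower semicontinuous convex function on $Q^2$ is the supremum of the upward directed family of its continuous convex minorants. Interchanging suprema shows that \eqref{sup} holds for such functions too. In particular it holds for
\[
\psi_1(\mu,\nu)=\tfrac12\big(\varphi(\mu)+\varphi(\nu)\big)\quad\text{and}\quad\psi_2(\mu,\nu)=\varphi\big(\tfrac{\mu+\nu}2\big).
\]
We have $\psi_1\ge\psi_2$ and $G=\{\psi_1=\psi_2\}$. The two functions have the same integral against each $\sigma_i$, hence against $\sigma$. So $\sigma(G)=1$, and $\sigma$ is an upper bound for the chain in $\Sigma$. Zorn's lemma applies. From now on, $\sigma$ denotes a maximal element of $\Sigma$.

\smallskip
\emph{Step 2: $\sigma$ is carried by a Souslin face of $Q^2$.}
By Lemma \ref{uses}(2) there are compact metrisable sets $L_j\subseteq K$ whose union $Y$ carries both $\mu_0$ and $\nu_0$. Put
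\[
Q_0=\{\rho\in Q:\rho(Y)=1\}.
\]
This is a face of $Q$. The topological sum $\widetilde Y$ of the $L_j$ is Polish, and so is the space $P(\widetilde Y)$ of its Borel probability measures with the topology of weak convergence. The natural map $\widetilde Y\to K$ induces a continuous map $P(\widetilde Y)\to Q_0$. This map is onto: to lift $\rho$, place its restriction to $L_j\setminus\bigcup_{i<j}L_i$ on the $j$th summand. Thus $Q_0$ is Souslin.

Let $Y_j=L_1\cup\dots\cup L_j$. The function $\rho\mapsto\rho(Y_j)$ is the infimum of a downward directed family of continuous affine functions from $Q$ to $[0,1]$. Hence $Q_0$ is Borel in $Q$, and
\[
\int\mu(Y_j)\,d\sigma(\mu,\nu)=\mu_0(Y_j),\qquad\int\nu(Y_j)\,d\sigma(\mu,\nu)=\nu_0(Y_j).
\]
Letting $j\to\infty$ gives $\sigma(Q_0^2)=1$.

\smallskip
\emph{Step 3: $\sigma$ is carried by $\Delta$.}
Put $H=(G\cap Q_0^2)\setminus\Delta$ and suppose that $\sigma(H)>0$. Let
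\[
T=\big\{(a,a')\in(G\cap Q_0^2)^2:\ a\ne a',\ \tfrac12(a+a')\in H\big\}.
\]
The sets $H$ and $T$ are Borel in $Q_0^2$ and $Q_0^4$ respectively, so they are Souslin. The midpoint map $T\to H$ is continuous. It is onto by Proposition \ref{splitting} and because $Q_0^2$ is a face of $Q^2$. By (F3), there is a positive Radon measure $\theta\neq0$ on $T$ whose image under this map is $\sigma|_H$.

Let $\theta_1,\theta_2$ be the images of $\theta$ under the two projections $T\to Q^2$, and set
\[
\sigma'=\sigma|_{Q^2\setminus H}+\tfrac12(\theta_1+\theta_2).
\]
This is a Radon probability measure carried by $G$. For every continuous $f:Q^2\to\R$,
\begin{equation}\label{gain}
\int f\,d\sigma'-\int f\,d\sigma=\int_T\Big(\frac{f(a)+f(a')}2-f\Big(\frac{a+a'}2\Big)\Big)\,d\theta(a,a').
\end{equation}
The right side vanishes for affine $f$ and is nonnegative for convex $f$. Hence $\sigma'\in\Sigma$ and $\sigma\preceq\sigma'$.

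Choose $(c,c')\in T$ in the support of $\theta$, and a continuous affine function $\ell$ on $Q^2$ with $\ell(c)\ne\ell(c')$. For $f=\ell^2$, the integrand on the right of \eqref{gain} is $\frac14(\ell(a)-\ell(a'))^2$. It is continuous, nonnegative, and positive at $(c,c')$, so its integral is positive. This contradicts the maximality of $\sigma$.

Thus $\sigma(\Delta)=1$. Since $\Delta$ is closed and convex, it contains the barycentre $a_0$.
\end{proof}

\section{Proofs of Theorems A, B and C}

We first recall an observation from \cite{OST}: \emph{if the dual norm of $X^*$ is strictly convex, then $(X^*,w^*)$ has \st.} For rational $r>0$, consider the family of half-spaces $\{h\in X^*:h(x)>r\}$, $x\in B_X$. Given $f\ne g$, choose $r$ with
\[
\|\tfrac12(f+g)\|<r<\max\{\|f\|,\|g\|\}.
\]
Some member of the corresponding family contains $f$ or $g$, and none contains both.

\begin{proof}[Proof of Theorem \ref{A}]
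The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) was just recalled. Also (4)$\Rightarrow$(1), because $x\mapsto\delta_x$ embeds $K$ in $(C(K)^*,w^*)$.

Assume (1). We may suppose that $K\neq\varnothing$ and $0<\varepsilon<\frac12$. On the positive cone of $C(K)^*$ define
\[
\Phi(0)=0,\qquad\Phi(\mu)=\mu(K)\,\varphi\big(\mu/\mu(K)\big)\quad(\mu\neq0).
\]
Then $0\le\Phi(\mu)\le\mu(K)$, and $\Phi$ is positively homogeneous, subadditive and weak$^*$ lower semicontinuous. By Proposition \ref{strict}, nonzero positive measures with $\Phi(\mu+\nu)=\Phi(\mu)+\Phi(\nu)$ are proportional.

Let $\mu,\eta\ge0$ have masses $a>0$ and $b$. Then
\[
\Big\|\frac{\mu+\eta}{a+b}-\frac\mu a\Big\|\le\frac{2b}{a+b}.
\]
Since $\varphi$ is nonnegative and $1$-Lipschitz, it follows that $\Phi(\mu+\eta)\ge\Phi(\mu)-2b$. This also holds for $\mu=0$. So the sublinear functional $N(\mu)=\mu(K)+\varepsilon\Phi(\mu)$ satisfies
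\begin{equation}\label{incr}
N(\mu+\eta)\ge N(\mu)+(1-2\varepsilon)\eta(K)\qquad(\mu,\eta\ge0).
\end{equation}
In particular $N$ is increasing. Therefore
\[
\tn{\mu}=N(|\mu|)
\]
is a lattice norm on $C(K)^*$, and $\|\mu\|\le\tn\mu\le(1+\varepsilon)\|\mu\|$.

To see that it is a dual norm, let $\mu_i\to\mu$ weak$^*$ with $\tn{\mu_i}\le1$. Passing to a subnet, assume that $|\mu_i|\to\eta$ weak$^*$. Then $\eta\ge\pm\mu$, so $\eta\ge|\mu|$ and $\tn\mu\le N(\eta)\le1$. Thus the unit ball is weak$^*$ closed.

Finally, suppose that $\tn\mu=\tn\nu=\tn{\frac12(\mu+\nu)}=1$. Then
\[
2=N(|\mu+\nu|)\le N(|\mu|+|\nu|)\le N(|\mu|)+N(|\nu|)=2 .
\]
Equality in the second inequality shows that $|\mu|$ and $|\nu|$ are proportional, and hence equal. Equality in the first, together with \eqref{incr}, gives $|\mu+\nu|=2|\mu|$. Write $\mu=f|\mu|$ and $\nu=g|\mu|$ with $|f|=|g|=1$. Then $|f+g|=2$ almost everywhere for $|\mu|$, so $\mu=\nu$.
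\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
We have recalled (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3) and (2)$\Rightarrow$(4)$\Rightarrow$(5) are immediate.

(5)$\Rightarrow$(1). Let $K$ be as in (5). The adjoint of the evaluation operator $X\to C(K)$ sends $\delta_f$ to $f$ for each $f\in K$, so its range is norm dense. Apply Theorem \ref{A} and (F4).

(3)$\Rightarrow$(2). Let $(\U_n)$ be a \st-sequence for $S_{X^*}$. For each $U\in\bigcup_n\U_n$ choose a weak$^*$ open set $\widetilde U\subseteq X^*$ with $\widetilde U\cap S_{X^*}=U$. For $\delta>0$ let $U^\delta$ be the weak$^*$ interior of $\{h:h+\delta B_{X^*}\subseteq\widetilde U\}$. Each point of $\widetilde U$ lies in $U^\delta$ for all sufficiently small $\delta$, and $U^{2\delta}+\delta B_{X^*}\subseteq U^\delta$. We claim that the countably many families
\[
\big\{\{h:\|h\|>r\}\big\}\quad\text{and}\quad\{rU^\delta:U\in\U_n\}\qquad(n\in\mathbb N;\ r,\delta>0\text{ rational})
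\]
witness \st{} for $X^*$.

Families of the first kind deal with points of different norms. Let $f\ne g$ have the same norm $\rho>0$, and choose $n$ as in \st{} for $f/\rho$ and $g/\rho$. We may assume that $f/\rho\in U^{2\delta}$ for some $U\in\U_n$ and rational $\delta>0$. Choose a rational $r>0$ with $|\rho/r-1|\le\delta$. Then $f/r$ and $g/r$ are within distance $\delta$ of $f/\rho$ and $g/\rho$ respectively. Hence $f\in rU^\delta$. If both $f$ and $g$ belonged to $rV^\delta$ for some $V\in\U_n$, then both $f/\rho$ and $g/\rho$ would belong to $V$, contrary to the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Let $K$ be compact with \st. A continuous surjection $K\to L$ induces an isometric embedding $C(L)\to C(K)$, whose adjoint is onto. By Theorem \ref{A} and (F4), $C(L)^*$ admits an equivalent strictly convex dual norm. So $L$ has \st.

(2) Let $K$ be compact and convex with \st, and let $r:P(K)\to K$ be the barycentre map, which is continuous, affine and onto. Put
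\[
\psi(x)=\min\{\varphi(\mu):r(\mu)=x\}\in[0,1].
\]
The sets $\{\psi\le c\}=r(\{\varphi\le c\})$ are compact, so $\psi$ is lower semicontinuous. Minimisers for distinct points are distinct, so $\psi$ is strictly convex by Proposition \ref{strict}.

Conversely, let $\psi$ be lower semicontinuous and strictly convex on $K$. For rational $c$, let $\U_c$ consist of the relatively open convex subsets of $K$ contained in $\{\psi>c\}$. By local convexity, their union is $\{\psi>c\}$. For $x\neq y$, any rational $c$ with $\psi(\frac12(x+y))<c<\max\{\psi(x),\psi(y)\}$ satisfies the requirement in \st.
\end{proof}

\section{Proof of Theorem D}

The example combines the oscillating duplicates of \cite{OST,S12} with van Douwen's method of refining the topology of the real line \cite{vD}. Let $L=\R\times\{1,-1\}$, let $\pi:L\to\R$ be the projection, and write $-(x,i)=(x,-i)$. The line $\R$ always has its usual topology.

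\begin{lem}\label{example}
There is a locally compact scattered topology on $L$ with the following properties.
\begin{enumerate}
\item $\pi$ is continuous and locally injective.
\item For every countable family $\B$ of countable subsets of $L$ there is $x\in\R$ such that, whenever $B\in\B$ and $x\in\overline{\pi(B)}$, both $(x,1)$ and $(x,-1)$ belong to $\overline B$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $\R$ without repetition as $(x_\xi)_{\xi<\mathfrak c}$, and put $L_\xi=\pi^{-1}\{x_\eta:\eta<\xi\}$ for $\xi\le\mathfrak c$. There are $\mathfrak c$ families $\B$ as in (2), and $\mathfrak c$ has uncountable cofinality. By recursion we can therefore assign to them distinct ordinals $\xi(\B)<\mathfrak c$ with $\bigcup\B\subseteq L_{\xi(\B)}$.

We recursively topologise the sets $L_\xi$ so that:
\begin{itemize}
\item $L_\eta$ is an open subspace of $L_\xi$ for $\eta<\xi$;
\item $\pi$ and $z\mapsto-z$ are continuous on $L_\xi$;
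\item $L_\xi$ has a base of compact open sets on each of which $\pi$ is injective.
\end{itemize}
These conditions imply the Hausdorff property, since $C\cap(-C)=\varnothing$ whenever $\pi$ is injective on $C$. At a limit stage, take the union of the earlier topologies as a base.

To pass from $L_\xi$ to $L_{\xi+1}$, put $x=x_\xi$. Suppose that $\xi=\xi(\B)$ and that $\B'=\{B\in\B:x\in\overline{\pi(B)}\}$ is nonempty. Since $x\notin\pi(L_\xi)$, we can choose $w_k\in L_\xi$ such that $|\pi(w_k)-x|$ decreases strictly to $0$ and, for every $B\in\B'$, each of $B$ and $-B$ contains infinitely many $w_k$. Choose pairwise disjoint open intervals $I_k\ni\pi(w_k)$ that miss $x$ and have lengths tending to $0$. Choose compact open sets $C_k\subseteq L_\xi\cap\pi^{-1}(I_k)$ containing $w_k$, on which $\pi$ is injective. For $i=\pm1$, take
\[
\{(x,i)\}\cup\bigcup_{k\ge m}iC_k\qquad(m\in\mathbb N)
\]
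as basic neighbourhoods of $(x,i)$. These sets are compact, $\pi$ is injective on each of them, and their projections shrink to $x$. Each of them meets every $B\in\B'$. In all other cases, make $(x,1)$ and $(x,-1)$ isolated. The three conditions are preserved.

The resulting topology on $L=L_{\mathfrak c}$ is locally compact and satisfies (1) and (2). If $A\subseteq L$ is nonempty and $\xi$ is least with $A\cap L_{\xi+1}\ne\varnothing$, then this intersection is open in $A$ and has at most two points. Hence $L$ is scattered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $K=L\cup\{\infty\}$ be the one-point compactification of $L$. It is scattered. Let $\U_n$ consist of the open sets $U\subseteq L$ on which $\pi$ is injective and for which $\pi(U)$ has diameter less than $1/n$. Each $\U_n$ covers $L$, and $(\U_n)$ is a \st-sequence for $K$.

Let $\tn\cdot$ be any equivalent dual norm on $C(K)^*$. The functions $g(w)=\tn{\delta_w}$ and $w\mapsto\tn{\delta_w+\delta_z}$, for $z\in L$, are lower semicontinuous on $L$. For an open interval $I$ with rational endpoints, a point $z\in L$ and a rational $r$, put
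\[
A(I)=\{w\in L:g(w)\in I\},\qquad A(I,z,r)=\{w\in A(I):\tn{\delta_w+\delta_z}>r\}.
\]
Every subset of $\R$ is separable. Closing off in countably many steps, we obtain a countable set $Z\subseteq L$ such that $\pi(A\cap Z)$ is dense in $\pi(A)$ for every $A$ in the countable family $\mathscr A$ consisting of all sets $A(I)$ and all sets $A(I,z,r)$ with $z\in Z$. Apply Lemma \ref{example}(2) to $\{A\cap Z:A\in\mathscr A\}$. We obtain points $x^\pm=(x,\pm1)$ such that
\begin{equation}\label{both}
A\in\mathscr A,\ A\cap\{x^+,x^-\}\neq\varnothing\quad\Longrightarrow\quad x^+,x^-\in\overline{A\cap Z}.
\end{equation}
If $g(x^+)\in I$, then \eqref{both} and lower semicontinuity give $g(x^-)\le\sup I$. So $g(x^-)\le g(x^+)$, and by symmetry $g(x^+)=g(x^-)=:\rho>0$.

For $k\ge1$ choose a rational interval $I_k\ni\rho$ of length less than $1/k$ and a rational $r_k\in(2\rho-1/k,2\rho)$. The sets
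\[
O_k^\pm=\{w\in L:\tn{\delta_w+\delta_{x^\pm}}>r_k\}
\]
are open neighbourhoods of $x^\pm$. By \eqref{both} there is $z_k\in A(I_k)\cap Z\cap O_k^+$. Then $x^+\in A(I_k,z_k,r_k)\in\mathscr A$, so by \eqref{both} again there is $w_k\in A(I_k,z_k,r_k)\cap O_k^-$.

As $k\to\infty$, the norm of each of the four vectors
\[
\delta_{x^+},\quad\delta_{z_k},\quad\delta_{w_k},\quad\delta_{x^-}
\]
tends to $\rho$, and the norm of the sum of any two consecutive ones tends to $2\rho$. Suppose that $\tn\cdot$ is p-UR with respect to a separating subspace $F\subseteq C(K)^{**}$. Normalise the four vectors, apply the definition to the three consecutive pairs, and add. This gives $f(\delta_{x^+}-\delta_{x^-})=0$ for all $f\in F$, which is impossible since $F$ is separating.
\end{proof}

\end{document}
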